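\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\mO}{\mathcal O}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
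\DeclareMathOperator{\val}{val}

\title{A note on the proof of the integral Satake isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a direct proof of Zhu's integral Satake isomorphism, which describes the spherical Hecke algebra over $\bZ$ of an unramified group by means of the Vinberg monoid of the dual group, and of its version with weights. The proof assumes neither the classical nor the geometric Satake correspondence, and no Chevalley restriction theorem.
\end{abstract}
\maketitle
\tableofcontents

Zhu \cite[Proposition 5]{Zh} showed that the spherical Hecke algebra $H_G$ of an unramified group $G$, with coefficients in $\bZ$, is the ring of twisted class functions on a fibre of the Vinberg monoid of $\hat G$. The statement is recalled in Proposition \ref{P: main}. His first proof combines three results: the classical Satake isomorphism, the twisted Chevalley restriction theorem for the monoid \cite{XZ}, and the compatibility of invariants with passage to a fibre. His second proof replaces the first of these by the geometric Satake equivalence. For motivic developments and for ramified groups, see \cite{CHS,vdH}.

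The purpose of this note is to prove the theorem without any of these results. Both algebras map to a ring of Laurent polynomials with a twisted Weyl symmetry, in which every unitriangular family is a basis. This framework goes back to Satake \cite{Sa}. We fill it in with three short arguments.
\begin{itemize}
\item On the dual side, twisted characters are integral and unitriangular. Schur's lemma in characteristic zero then determines the invariants over $\bZ$, directly on the fibre.
\item The Weyl symmetry of the Satake transform is the change of variables $u\mapsto u^{-1}$ in a Levi subgroup of relative semisimple rank one.
\item The unitriangularity of the Satake transform follows from one inequality for one minor of the adjoint representation.
\end{itemize}
We take for granted the basic structure theory of reductive groups (including the Bruhat, Iwasawa and Cartan decompositions), their representation theory in characteristic zero, and the construction of the Vinberg monoid as a flat family. There is no case distinction, and the proof involves no square root of $q$. The same arguments describe the Hecke algebra of weight $V$ (Proposition \ref{P: weights}). Earlier forms of the individual steps are credited in \S\ref{SS: other}.

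\section{The Satake isomorphism}

\subsection{Twisted symmetric polynomials}\label{SS: sym}
Let $(\hat G,\hat B,\hat T,\hat e)$ be a pinned reductive group over $\bZ$, with centre $Z$ and Weyl group $W$, and let $\sigma$ be a pinned automorphism of finite order. Let $X$ be the character lattice of $\hat T$, let $Q$ be the root lattice, and let $Q_+$ be the monoid spanned by the positive roots. Write $X^-$ for the set of antidominant weights, $X^{\sigma,-}=X^\sigma\cap X^-$, and $\nu_-$ for the antidominant element of $W\nu$. Then $\nu-\nu_-\in Q_+$. Let $2\rho$ be the sum of the positive coroots, and call $\hgt(\nu)=\langle 2\rho,\nu\rangle\in\bZ$ the \emph{height} of $\nu$.

Put $W_0=W^\sigma$, and let $\hat N_0$ be its preimage in the normalizer of $\hat T$. We use two standard facts.
\begin{enumerate}
\item[(W1)] The group $W_0$ is generated by the longest elements of the parabolic subgroups $W_J$, where $J$ is a $\sigma$-orbit of simple roots, and $\nu_-\in W_0\nu$ for $\nu\in X^\sigma$ \cite[\S1]{St}. Thus $\nu_-$ is the only element of least height in $W_0\nu$.
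\item[(W2)] Each $w\in W_0$ has a $\sigma$-fixed representative in $\hat N_0$. Indeed, the representative defined by the pinning and a reduced expression of $w$ does not depend on the expression \cite[\S9.3]{Sp}.
\end{enumerate}

Let $\La$ be a domain of characteristic zero, and $\Omega$ an algebraic closure of its fraction field. Fix a homomorphism
\[
a:Q\to\Omega^\times\quad\text{with}\quad a(Q_+)\subset\La .
\]
The main example is $\La=\bZ$ and $a(\beta)=q^{\langle\rho,\beta\rangle}$. The rule $e^\nu\mapsto a(w\nu-\nu)e^{w\nu}$ defines an action of $W_0$ on the ring $\Omega[X^\sigma]$. The invariants with coefficients in $\La$ form the ring
\begin{equation}\label{E: R}
R_a=\Bigl\{\sum_\nu c_\nu e^\nu\in\La[X^\sigma]\ \Bigm|\ c_{w\nu}=a(w\nu-\nu)\,c_\nu\ \text{ for all } w\in W_0,\ \nu\in X^\sigma\Bigr\}.
\end{equation}
We say that a Laurent polynomial $b$ has \emph{leading term} $e^\mu$ if every exponent in $b-e^\mu$ has height greater than $\hgt(\mu)$. Polynomials with distinct leading terms are linearly independent over $\Omega$.

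\begin{lem}\label{L: basis}
Suppose that for each $\mu\in X^{\sigma,-}$ we are given $b_\mu\in R_a$ with leading term $e^\mu$. Then the $b_\mu$ form a $\La$-basis of $R_a$, and finitely many of them generate $R_a$ as a $\La$-algebra.
\end{lem}
\begin{proof}
Let $\sum c_\nu e^\nu\in R_a$ be nonzero, and let $n$ be the least height in its support. The support is $W_0$-stable, so its elements of height $n$ are antidominant by (W1). In particular $n\le 0$. Subtracting $\sum_{\hgt(\mu)=n}c_\mu b_\mu$ gives zero or increases $n$, so we reach zero in finitely many steps. This proves the first claim. By Gordan's lemma the monoid $X^{\sigma,-}$ has finitely many generators $\mu_i$. For each $\mu\in X^{\sigma,-}$ some monomial in the $b_{\mu_i}$ has leading term $e^\mu$, and the first claim applies to these monomials.
\end{proof}

\subsection{The Vinberg monoid}\label{SS: monoid}
For $\mu\in X^-$, let $E_\mu$ be the irreducible representation of $\hat G_\bQ$ with \emph{lowest} weight $\mu$. It contains a $\hat G$-stable lattice, and such a lattice is the sum of its weight spaces \cite[I.10.4, I.2.11]{Ja}. Let $C_\mu\cong\End(E_\mu)$ be the space of functions $g\mapsto\tr(gA)$ with $A\in\End(E_\mu)$. The Peter--Weyl theorem says that $\bQ[\hat G]=\bigoplus_\mu C_\mu$. With the sign convention of \cite[\S1.3]{Zh}, the Vinberg monoid $V_{\hat G}$ is defined by
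\[
\bZ[V_{\hat G}]=\bigoplus_{\eta\in X}\fil_\eta\otimes\, e^\eta\subset\bZ[\hat G\times\hat T],
\qquad
\fil_\eta=\bZ[\hat G]\cap\bigoplus_{\mu+\eta\in Q_+}C_\mu .
\]
The functions $1\otimes e^\beta$ with $\beta\in Q_+$ give a morphism $d:V_{\hat G}\to\hat T^+_\ad=\Spec\bZ[Q_+]$. We recall the basic property of this construction (\cite[Proposition 3.2.2]{XZ}; over $\bZ$, see \cite[\S1.2]{Zh} or \cite[Theorem 2.1.1]{Na}).
\begin{enumerate}
\item[(V)] The morphism $d$ is flat. Over $\hat T_\ad=\hat T/Z$ it is the second projection of $\hat G\times^Z\hat T$, the quotient of $\hat G\times\hat T$ by the diagonal copy of $Z$.
\end{enumerate}
The group $\hat G$ acts on the fibres of $d$ by $c_\sigma(g)(x)=gx\sigma(g)^{-1}$.

Let $V_{\hat T}$ be the schematic closure of $\hat T\times^Z\hat T$ in $V_{\hat G}$. It is stable under $c_\sigma(\hat N_0)$. Its coordinate ring is the image of $\bZ[V_{\hat G}]$ in $\bZ[\hat T\times\hat T]$, and this image is spanned by the $e^\nu\otimes e^\eta$ with $\nu_-+\eta\in Q_+$. For one inclusion, every weight $\nu$ of $E_\mu$ satisfies $\nu_--\mu\in Q_+$. For the other, $e^\nu$ is the restriction of a diagonal matrix coefficient of a lattice in $E_{\nu_-}$. Hence $\bZ[V_{\hat T}]$ is free over $\bZ[Q_+]$, with basis $e^\nu\otimes e^{-\nu_-}$ for $\nu\in X$.

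We regard $a$ as a $\La$-point of $\hat T_\ad^+$, and form the $\La$-schemes $V_{\hat T}|_{d=a}\subset V_{\hat G}|_{d=a}$. There are ring homomorphisms
\begin{equation}\label{E: j}
\La[V_{\hat G}|_{d=a}]\xrightarrow{\ \Res\ }\La[V_{\hat T}|_{d=a}]\xrightarrow{\ j\ }\La[X],
\qquad j(e^\nu\otimes e^\eta)=a(\nu+\eta)\,e^\nu .
\end{equation}
The map $j$ is injective, since it sends the above basis to nonzero multiples of distinct monomials.

\subsection{Invariant functions}\label{SS: inv}

\begin{prop}\label{P: dual}
The maps \eqref{E: j} restrict to isomorphisms
\[
\La[V_{\hat G}|_{d=a}]^{c_\sigma(\hat G)}\xrightarrow{\ \Res\ }\La[V_{\hat T}|_{d=a}]^{c_\sigma(\hat N_0)}\xrightarrow{\ j\ }R_a .
\]
\end{prop}
\begin{proof}
Choose $t\in\hat T(\Omega)$ lifting $a\in\hat T_\ad(\Omega)$. By (V), the map $x\mapsto[x,t]$ identifies $\hat G_\Omega$ and $\hat T_\Omega$ with the two fibres over $\Omega$, compatibly with $c_\sigma$. In these terms $j$ sends $\sum c'_\nu e^\nu$ to $\sum \nu(t)c'_\nu e^\nu$. Invariance of $\sum c'_\nu e^\nu$ under $c_\sigma(\hat T)$ means that its support lies in $X^\sigma$, and invariance under the representatives in (W2) means that $c'_{w\nu}=c'_\nu$. So $j$ maps the $\hat N_0$-invariants into $R_a$. As $j$ is injective, it remains to show that $j\circ\Res$ maps the $\hat G$-invariants bijectively onto $R_a$.

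A function $g\mapsto\tr(gA)$ in $C_\mu\otimes\Omega$ is $c_\sigma(\hat G)$-invariant if and only if $Ag=\sigma(g)A$ for all $g$. By Schur's lemma, such $A$ form a line if $\sigma\mu=\mu$, and vanish otherwise. In the first case let $A_\mu\in\End(E_\mu)$ be the solution that fixes the lowest weight vectors, and put $\chi_\mu(g)=\tr(gA_\mu)$. By the Peter--Weyl theorem,
\begin{equation}\label{E: Schur}
\Omega[\hat G]^{c_\sigma(\hat G)}=\bigoplus_{\mu\in X^{\sigma,-}}\Omega\,\chi_\mu .
\end{equation}
Schur's lemma also shows that $A_\mu$ has finite order. Summing the translates of a $\hat G$-stable lattice under the powers of $A_\mu$, we get a lattice stable under both $\hat G$ and $A_\mu$. Hence $\chi_\mu\in\bZ[\hat G]\cap C_\mu\subset\fil_{-\mu}$, and $\tilde\chi_\mu=\chi_\mu\otimes e^{-\mu}$ is an invariant function on $V_{\hat G}$. Since $A_\mu$ permutes the weight spaces $E_\mu(\nu)$ according to $\sigma$,
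\begin{equation}\label{E: char}
j(\Res\tilde\chi_\mu)=\sum_{\nu\in X^\sigma\cap(\mu+Q_+)}\tr\bigl(A_\mu\mid E_\mu(\nu)\bigr)\,a(\nu-\mu)\,e^\nu .
\end{equation}
This has leading term $e^\mu$, so surjectivity follows from Lemma \ref{L: basis}.

By flatness, $\La[V_{\hat G}|_{d=a}]$ embeds in $\Omega[\hat G]$, and $\tilde\chi_\mu$ goes to $\mu(t)^{-1}\chi_\mu$. By \eqref{E: Schur}, every invariant is an $\Omega$-linear combination of the $\tilde\chi_\mu$. Their images \eqref{E: char} are linearly independent over $\Omega$, which gives injectivity.
\end{proof}

\subsection{The spherical Hecke algebra over $\bZ$}\label{SS: Hecke}
Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\mO$, uniformizer $\varpi$, normalized valuation $\val$ and residue field $\bF_q$. Let $G$ be a connected reductive group over $\mO$, and put $K=G(\mO)$. Choose a Borel subgroup $B=TU$ over $\mO$, with opposite $\bar B$. From now on $\hat G$ is the dual group and $\sigma$ is the action of the geometric Frobenius. Thus $X$ is the cocharacter lattice of $T$, and $2\rho$ is the sum of the positive roots of $G$. The elements $\varpi^\nu=\nu(\varpi)$ with $\nu\in X^\sigma$ represent $T(F)/T(\mO)$. We use the following decompositions \cite[\S3.3]{Ti}, for $G$ and for its standard Levi subgroups.
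\begin{itemize}
\item (Iwasawa) $G(F)=B(F)K=\bar B(F)K$.
\item (Cartan) The map $\nu\mapsto K\varpi^\nu K$ is a bijection $W_0\backslash X^\sigma\to K\backslash G(F)/K$.
\end{itemize}

Let $H_G=C_c(K\backslash G(F)/K,\bZ)$, with convolution normalized by giving $K$ volume one. It has a basis consisting of the characteristic functions $1_\mu$ of $K\varpi^\mu K$, for $\mu\in X^{\sigma,-}$. The Satake transform is
\[
\CT(f)=\sum_{\nu\in X^\sigma}c_\nu(f)\,e^\nu,\qquad c_\nu(f)=\sum_{u\in U(F)/U(\mO)}f(\varpi^\nu u).
\]
Let $b\mapsto[b]$ be the homomorphism $B(F)\to T(F)/T(\mO)=X^\sigma$. Then $\CT(f)=\sum_b f(b)e^{[b]}$, a finite sum over $B(F)/B(\mO)=G(F)/K$. Hence $\CT$ is a ring homomorphism:
\[
\CT(f_1*f_2)=\sum_{b,b'}f_1(b)e^{[b]}\,f_2(b^{-1}b')e^{[b^{-1}b']}=\CT(f_1)\CT(f_2).
\]
Let $\rho_\ad(q)\in\hat T^+_\ad(\bZ)$ be the point $\beta\mapsto q^{\langle\rho,\beta\rangle}$.

\begin{lem}\label{L: symmetry}
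The image of $\CT$ lies in $R_{\rho_\ad(q)}$.
\end{lem}
\begin{proof}
Let $J$ be a $\sigma$-orbit of simple roots of $G$, and let $s$ be the longest element of $W_J$. By (W1) it suffices to check \eqref{E: R} for $w=s$. Let $MN\supset B$ be the parabolic subgroup whose Levi factor $M\supset T$ has simple roots $J$. Put $K_M=M(\mO)$ and $U_M=U\cap M$. We normalize Haar measures on unipotent groups by giving the $\mO$-points volume one. For $f\in H_G$, the function $f_M(m)=\int_{N(F)}f(mn)\,dn$ on $M(F)$ is bi-$K_M$-invariant, and
\[
c_\nu(f)=\int_{U_M(F)}f_M(\varpi^\nu u)\,du .
\]
We claim that
\begin{equation}\label{E: inversion}
K_M\,\varpi^\nu u\,K_M=K_M\,u^{-1}\varpi^{s\nu}\,K_M\qquad\text{for all }\nu\in X^\sigma,\ u\in U_M(F).
\end{equation}
The roots in $J$ all take the same value on $\nu$, and $-s$ permutes them. So $\nu+s\nu$ is central in $M$. Choose $\mu\in X^\sigma$ with $\varpi^\nu u\in K_M\varpi^\mu K_M$; then $\mu+s\mu$ is central too. An algebraic character $\chi$ of $M$ over a splitting field is $s$-invariant on $T$, is trivial on $U_M$, and takes unit values on the compact group $K_M$. Thus $\langle\chi,\mu\rangle=\langle\chi,\nu\rangle$ and $\langle\chi,\mu+s\mu\rangle=\langle\chi,\nu+s\nu\rangle$. A central cocharacter is determined by these pairings, so $\mu+s\mu=\nu+s\nu$. Therefore
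\[
u^{-1}\varpi^{s\nu}=(\varpi^\nu u)^{-1}\varpi^{\mu+s\mu}\in K_M\varpi^{s\mu}K_M=K_M\varpi^\mu K_M ,
\]
which proves \eqref{E: inversion}.

The measure $du$ is invariant under $u\mapsto u^{-1}$. The roots in $U_M$ add up to $\rho-s\rho$, so conjugation by $\varpi^{s\nu}$ multiplies volumes in $U_M(F)$ by $q^{-\langle\rho-s\rho,s\nu\rangle}=q^{-\langle\rho,s\nu-\nu\rangle}$. Now \eqref{E: inversion} gives
\[
c_\nu(f)=\int_{U_M(F)}f_M(u\varpi^{s\nu})\,du=q^{-\langle\rho,s\nu-\nu\rangle}\,c_{s\nu}(f).\qedhere
\]
\end{proof}

\begin{lem}\label{L: leading}
For $\mu\in X^{\sigma,-}$, the polynomial $\CT(1_\mu)$ has leading term $e^\mu$.
\end{lem}
\begin{proof}
Let $\pr:\mathfrak g=\bar{\mathfrak b}\oplus\mathfrak u\to\mathfrak u$ be the projection of Lie algebras over $\mO$, and define $\Delta\in\mO[G]$ by
\[
\Delta(g)=\det\bigl(\pr\circ\Ad(g)|_{\mathfrak u}\bigr).
\]
Then $\Delta|_T=2\rho$, and $\Delta(\bar bgu)=\Delta(\bar b)\Delta(g)$ for $\bar b\in\bar B$ and $u\in U$. A representative of $w\ne1$ moves some root space from $\mathfrak u$ into $\bar{\mathfrak b}$, so $\Delta$ vanishes on it. By the Bruhat decomposition of the geometric fibres, the open subscheme where $\Delta$ is invertible is therefore the big cell $\bar B\times U$.

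The function $\Delta$ is a matrix coefficient of the lattice $\bigwedge^r\mathfrak g$, where $r$ is the rank of $\mathfrak u$. Each weight of this representation is a sum of distinct roots, so its pairing with the antidominant $\mu$ is at least $\langle2\rho,\mu\rangle$. Hence $\val\Delta\ge\hgt(\mu)$ on $K\varpi^\mu K$.

Suppose that $\varpi^\nu u\in K\varpi^\mu K$ with $u\in U(F)$. Write $u=\bar bk$ with $\bar b\in\bar B(F)$ and $k\in K$. Then $\Delta(\bar b)\Delta(k)=\Delta(u)=1$ and $\varpi^\nu\bar b\in K\varpi^\mu K$, so
\[
\hgt(\mu)\le\val\Delta(\varpi^\nu\bar b)=\hgt(\nu)-\val\Delta(k)\le\hgt(\nu).
\]
If $\hgt(\nu)=\hgt(\mu)$, then $\Delta(k)$ is a unit, so $k\in\bar B(\mO)U(\mO)$. As $\bar B\cap U=1$, this forces $u\in U(\mO)$. Then $\nu\in W_0\mu$ by the Cartan decomposition, and $\nu=\mu$ by (W1). So the only contribution of height at most $\hgt(\mu)$ comes from $\nu=\mu$ and the trivial coset of $U(\mO)$.
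\end{proof}

We can now prove Zhu's theorem. Let $V_{\hat G,\rho_\ad}\to\mathbb A^1$ be the pullback of $d$ along $\rho_\ad:\mathbb A^1\to\hat T^+_\ad$. The fibre of $V_{\hat G,\rho_\ad}\rtimes\langle\sigma\rangle$ over $(q,\sigma)$ is $V_{\hat G}|_{d=\rho_\ad(q)}\cdot\sigma$, and conjugation by $\hat G$ on it is $c_\sigma$. So the upper left ring below is the ring $\bZ[V_{\hat G,\rho_\ad}\rtimes\langle\sigma\rangle|_{\tilde d_{\rho_\ad}=(q,\sigma)}]^{\hat G}$ of \cite{Zh}.

\begin{prop}[Zhu]\label{P: main}
In the diagram
\[
\xymatrix{
\bZ[V_{\hat G}|_{d=\rho_\ad(q)}]^{c_\sigma(\hat G)}\ar@{-->}[rr]^-{\Sat}\ar[d]_{\Res} && H_G\ar[d]^{\CT}\\
\bZ[V_{\hat T}|_{d=\rho_\ad(q)}]^{c_\sigma(\hat N_0)}\ar[rr]^-{j} && \bZ[X^\sigma]
}
\]
the map $\Res$ is an isomorphism and $j$ is injective. Exactly one map $\Sat$ makes the square commute, and it is an isomorphism of rings. The ring $H_G$ is finitely generated.
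\end{prop}
\begin{proof}
By Lemmas \ref{L: symmetry} and \ref{L: leading}, the elements $\CT(1_\mu)$ satisfy the hypothesis of Lemma \ref{L: basis}. So $\CT$ is a ring isomorphism from $H_G$ onto $R_{\rho_\ad(q)}$, and this ring is finitely generated. By Proposition \ref{P: dual}, $\Res$ is an isomorphism and $j$ is an isomorphism onto the same ring. Thus $\Sat=\CT^{-1}\circ j\circ\Res$.
\end{proof}

\begin{ex}
For $G=M=\mathrm{GL}_2$, the matrix $u^{-1}\varpi^{s\nu}$ is the adjugate of $\varpi^\nu u$. So \eqref{E: inversion} says that an invertible $2\times2$ matrix and its adjugate have the same elementary divisors. The function in Lemma \ref{L: leading} is $\Delta(g)=g_{11}^2/\det g$. For $\mu=(0,1)$, both $\CT(1_\mu)$ and \eqref{E: char} equal $e^{(0,1)}+q\,e^{(1,0)}$.
\end{ex}

\subsection{The Hecke algebra of weight $V$}\label{SS: weights}
Suppose now that $F$ is finite over $\bQ_p$, and let $L/F$ be a finite extension. Let $(V,\pi)$ be an algebraic representation of $G_{\mO_L}$ on a finite free $\mO_L$-module such that $V^{U(\mO)}$ has rank one. Since $U(\mO)$ is Zariski dense in $U_L$, we have $V^{U(\mO)}=V\cap V_L^{U}$, and $V_L$ is absolutely irreducible. Let $\la$ be its highest weight.

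Let $H_G(V)$ be the convolution algebra of compactly supported functions $f:G(F)\to\End_{\mO_L}(V)$ with $f(kgk')=\pi(k)f(g)\pi(k')$ for $k,k'\in K$. Its Satake transform is
\[
\CT_V(f)=\sum_{\nu\in X^\sigma}\Bigl(\sum_{u\in U(F)/U(\mO)}f(\varpi^\nu u)\big|_{V^{U(\mO)}}\Bigr)e^\nu .
\]
We shall see that each summand is a scalar in $\mO_L$. Take $\La=\mO_L$ and
\[
a(\beta)=\varpi^{\langle\la,\beta\rangle}q^{\langle\rho,\beta\rangle}.
\]
For $F=\bQ_p$ and $\varpi=p$ this is the point $(\la_\ad+\rho_\ad)(p)$, and the next statement is that of \cite[\S1.5]{Zh}.

\begin{prop}\label{P: weights}
There is a unique isomorphism of $\mO_L$-algebras
\[
\Sat:\mO_L[V_{\hat G}|_{d=a}]^{c_\sigma(\hat G)}\to H_G(V)
\]
with $\CT_V\circ\Sat=j\circ\Res$. The algebra $H_G(V)$ is finitely generated.
\end{prop}
\begin{proof}
For $f\in H_G(V)$, the operator $\pi(g)^{-1}f(g)$ on $V_L$ commutes with the Zariski dense subgroup $K\cap g^{-1}Kg$, so it is a scalar $\phi(g)$. Thus $f=\phi\pi$ with $\phi\in H_G\otimes L$, and $f\mapsto\phi$ respects convolution. The operator $f(\varpi^\nu u)$ acts on the line $V_L^U$ by $\varpi^{\langle\la,\nu\rangle}\phi(\varpi^\nu u)$. This scalar is integral because the operator preserves $V$. Hence
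\[
\CT_V(f)=\sum_\nu\varpi^{\langle\la,\nu\rangle}c_\nu(\phi)\,e^\nu\in\mO_L[X^\sigma].
\]
So $\CT_V$ is a homomorphism, and by Lemma \ref{L: symmetry} it takes values in $R_a$. It is injective, since $\CT\otimes L$ is injective by Lemma \ref{L: leading}.

For $\mu\in X^{\sigma,-}$, the lattice $V$ is the sum of its weight spaces under the cocharacter $\mu$, and all the weights are at least $\langle\la,\mu\rangle$. Therefore $\varpi^{-\langle\la,\mu\rangle}1_\mu\pi$ belongs to $H_G(V)$. Its transform has leading term $e^\mu$ by Lemma \ref{L: leading}. By Lemma \ref{L: basis}, $\CT_V$ is an isomorphism onto the finitely generated algebra $R_a$, and Proposition \ref{P: dual} finishes the proof.
\end{proof}

\section{Comparison with earlier work}
Nothing in this section is used above.

\subsection{Inverting $p$ and reducing mod $p$}
Two of the inputs of \cite{Zh} now come out as consequences. Over $\La=\bZ[q^{\pm1/2}]$, the substitution $e^\nu\mapsto q^{-\langle\rho,\nu\rangle}e^\nu$ carries $R_{\rho_\ad(q)}$ onto $\La[X^\sigma]^{W_0}$, so Lemmas \ref{L: basis}, \ref{L: symmetry} and \ref{L: leading} give the classical Satake isomorphism. For $\La=\bZ[Q_+]$ and the tautological point $a$, Proposition \ref{P: dual} is the twisted Chevalley restriction theorem for $V_{\hat G}$ over $\bZ$.

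We also recover Zhu's dual form of the mod $p$ Satake isomorphism of \cite{He,HV}. Let $p$ be the residue characteristic, and let $\As_{\hat G}=d^{-1}(0)$.

\begin{cor}
The map $\Sat$ of Proposition \ref{P: main} induces $\bF_p[\As_{\hat G}]^{c_\sigma(\hat G)}\cong H_G\otimes\bF_p$.
\end{cor}
\begin{proof}
The reduction of $\bZ[V_{\hat G}|_{d=\rho_\ad(q)}]$ mod $p$ is the $X$-graded ring $\bF_p[\As_{\hat G}]$. Its part of degree $\eta$ is the tensor product $S_{-w_0\eta}\otimes S_\eta$ of Schur modules if $\eta$ is dominant, and is zero otherwise \cite[Lemma 3.2.1]{XZ}. Homomorphisms from a Weyl module to a Schur module form a line if the highest weights agree, and vanish otherwise \cite[II.4.13]{Ja}. So the $c_\sigma$-invariants form a line in each degree $-\mu$ with $\mu\in X^{\sigma,-}$, and vanish in other degrees. The reduction of $\tilde\chi_\mu$ lies in this line, and is nonzero by \eqref{E: char}. Thus the basis $\{\tilde\chi_\mu\}$ of the invariants over $\bZ$ reduces to a basis of the invariants over $\bF_p$.
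\end{proof}

\subsection{Other proofs}\label{SS: other}
The description of the image of the integral Satake transform by a twisted Weyl action is due to Henniart and Vign\'eras \cite{HV}; see \cite{ST} for the twist by a weight. The description of $V_{\hat T}$ and the map $j$ are from \cite{Zh}, and are studied further in \cite{Sch}. The passage from $f$ to $\phi$ in \S\ref{SS: weights} follows \cite{ST,Zh}. Computing twisted class functions by characters is classical over $\mathbb C$ \cite[\S6]{Bo}. The point of Proposition \ref{P: dual} is that this computation already gives the integral statement on each fibre considered, so that no base change theorem for invariants is needed.

The Weyl symmetry is usually proved by rewriting the Satake transform as an orbital integral at regular elements, through a Jacobian computation \cite{Car,HR}. Other proofs use intertwining operators, as in \cite{Mc}, or the Bernstein presentation of the Iwahori--Hecke algebra \cite{Sav,Lu}. The closest argument to ours that we know is that of Gaussent and Rousseau \cite{GR}, who also reduce to rank one and then count in a tree. The identity \eqref{E: inversion}, a relative of Gelfand's anti-involution trick, replaces the count. In particular, one needs neither the list of groups of rank one nor their Hecke parameters.

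Lemma \ref{L: leading} is a weak form of \cite[Proposition 4.4.4]{BT}, which is proved there with the building and is commonly quoted at this step. Estimating the Iwasawa projection by a highest weight matrix coefficient is an old device for real groups \cite{HC}. Because Lemma \ref{L: basis} orders weights only by height, the single coefficient $\Delta$ suffices here, and the case of equality gives the leading coefficient $1$.

\begin{thebibliography}{CHS}
\bibitem[Bo]{Bo} A. Borel, \emph{Automorphic $L$-functions}, Proc. Sympos. Pure Math. 33, part 2 (1979), 27--61.
\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local, I}, Publ. Math. IH\'ES 41 (1972), 5--251.
\bibitem[Car]{Car} P. Cartier, \emph{Representations of $p$-adic groups: a survey}, Proc. Sympos. Pure Math. 33, part 1 (1979), 111--155.
\bibitem[CHS]{CHS} R. Cass, T. van den Hove and J. Scholbach, \emph{The geometric Satake equivalence for integral motives}, arXiv:2211.04832.
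\bibitem[GR]{GR} S. Gaussent and G. Rousseau, \emph{Spherical Hecke algebras for Kac--Moody groups over local fields}, Ann. of Math. 180 (2014), 1051--1087.
\bibitem[HR]{HR} T. Haines and S. Rostami, \emph{The Satake isomorphism for special maximal parahoric Hecke algebras}, Represent. Theory 14 (2010), 264--284.
\bibitem[HC]{HC} Harish-Chandra, \emph{Spherical functions on a semisimple Lie group, I}, Amer. J. Math. 80 (1958), 241--310.
\bibitem[HV]{HV} G. Henniart and M.-F. Vign\'eras, \emph{A Satake isomorphism for representations modulo $p$ of reductive groups over local fields}, J. reine angew. Math. 701 (2015), 33--75.
\bibitem[He]{He} F. Herzig, \emph{A Satake isomorphism in characteristic $p$}, Compos. Math. 147 (2011), 263--283.
\bibitem[vdH]{vdH} T. van den Hove, \emph{The integral motivic Satake equivalence for ramified groups}, arXiv:2404.15694.
\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
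\bibitem[Lu]{Lu} Y. Luo, \emph{A tale of two idempotents: Casselman--Shalika and spherical genericity}, arXiv:2607.28354.
\bibitem[Mc]{Mc} P. J. McNamara, \emph{Principal series representations of metaplectic groups over local fields}, arXiv:0911.2274.
\bibitem[Na]{Na} A. Nath, \emph{Compactification of reductive group schemes}, arXiv:2601.22462.
\bibitem[Sa]{Sa} I. Satake, \emph{Theory of spherical functions on reductive algebraic groups over $p$-adic fields}, Publ. Math. IH\'ES 18 (1963), 5--69.
\bibitem[Sav]{Sav} G. Savin, \emph{A tale of two Hecke algebras}, arXiv:1202.1486.
\bibitem[Sch]{Sch} T. Schmidt, \emph{Pro-$p$ Iwahori Hecke algebras and the dual Vinberg monoid}, arXiv:2602.02209.
\bibitem[ST]{ST} P. Schneider and J. Teitelbaum, \emph{Banach--Hecke algebras and $p$-adic Galois representations}, Doc. Math., Extra Vol. (2006), 631--684.
\bibitem[Sp]{Sp} T. A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.
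\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
\bibitem[Ti]{Ti} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, part 1 (1979), 29--69.
\bibitem[XZ]{XZ} L. Xiao and X. Zhu, \emph{On vector-valued twisted conjugation invariant functions on a group}, in Representations of reductive groups, Proc. Sympos. Pure Math. 101 (2019); arXiv:1802.05299.
\bibitem[Zh]{Zh} X. Zhu, \emph{A note on integral Satake isomorphisms}, arXiv:2005.13056.
\end{thebibliography}
\end{document}
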